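\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Irr}{Irr}
\def\GL{\mathrm{GL}}
\def\A{\mathbb A}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}

\title{Automorphic induction and descent: arbitrary Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/F$ be a finite Galois extension of number fields, with arbitrary group $G$, and let $\Pi$ be a $G$-invariant cuspidal representation of $\GL_n(\A_E)$. We prove that a twist of $\Pi$ descends to a family of local parameters over $F$, unique up to a Hecke character, whose base change to $E^N$ is cuspidal automorphic for every nilpotent subgroup $N$ of $G$. Finitely many of the parameters may be virtual. The $L$-functions of this family, twisted by Hecke characters and by representations of $G$, are meromorphic and satisfy the expected functional equations. We deduce the decomposition and the fibres of induction from $E$ to $F$, for the whole discrete spectrum. We do not prove that the descent is automorphic over $F$. We show that this follows from the mere existence of base change from $F$ to the fields $E^N$, and that for $n=2,3$ it is equivalent to an absence of poles.
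\end{abstract}

\section{Introduction}

\subsection{Induction and descent: what is known.}
Let $E/F$ be a finite Galois extension of number fields, with group $G$. If $G$ is cyclic, base change and automorphic induction exist for the general linear groups, and their images and fibres are known. For cuspidal representations this is due to Arthur--Clozel \cite{AC}, Henniart--Herb \cite{HH} and Henniart \cite{H2}. For the residual spectrum it is due to Badulescu--Henniart \cite{BH} and Fatou--Lemaire \cite{FL}.

If $G$ is solvable, base change is obtained by iteration. Its image was determined by Clozel--Rajan \cite{CR}, after Lapid--Rogawski \cite{LR} and Rajan \cite{Ra}: a $G$-invariant cuspidal representation $\Pi$ of $\GL_n(\A_E)$ descends to $F$ after a twist.

For non-solvable $G$ there is a difficulty that comes before the question of automorphy. At an unramified place of residue degree $f$, the representation $\Pi$ prescribes only the $f$-th power of the Satake class of its descent. So one does not even have a candidate for the descent.

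If a Galois representation is attached to $\Pi$, a candidate is obtained by extending that representation. Taylor's combination of solvable descent with Brauer's theorem then continues its $L$-function meromorphically \cite{Ta}. This does not apply to general Maass forms, nor to general number fields. Getz \cite{Ge} has proposed an approach to certain non-solvable cases, which rests on conjectural trace identities.

\subsection{Description of the results.}
We construct the candidate for every $G$, every $n$ and every $\Pi$, without hypothesis (Theorem \ref{descent}). It is characterized, up to twist, by being automorphic over the fixed field of each nilpotent subgroup. Its $L$-functions have the properties that the theorems of Brauer and Aramata give to Artin $L$-functions (Theorem \ref{analytic}).

We then consider the group generated by all the formal inductions to $F$ of cuspidal representations over these fixed fields. We prove that it has an orthonormal basis for the Rankin--Selberg pairing. The basis is indexed exactly as Clifford theory would predict if the Langlands group existed (Theorem \ref{induction}). This gives the decomposition and the fibres of induction from $E$ to $F$, including on the residual spectrum (Corollary \ref{residual}).

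If $G$ is nilpotent, the basis consists of the cuspidal representations over $F$. For other groups we do \emph{not} prove that its members are automorphic, so this article falls short of non-solvable functoriality. We do prove that descent is not a separate problem: the existence of base change implies the expected description of its image and of its fibres (Theorem \ref{automorphy}).

\subsection{On the proof.}
For a nilpotent subgroup $N$, the theorem of Clozel--Rajan says that the descents to $E^N$ of the invariant twists of $\Pi$ form a torsor under the Hecke characters of $E^N$. Every subgroup of a nilpotent group is subnormal, so these torsors are linked by cyclic base change. The main step is to choose one point in each torsor in a coherent way. We do this by averaging over the Sylow subgroups, in the manner of Gasch\"utz and of Dress's induction theory \cite{Dr}. The coherent choice replaces the Galois representation in Taylor's argument, and Brauer's theorem assembles it into an object over $F$.

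\subsection{Organization of the article.}
Section \ref{sfam} introduces families of local parameters and states the results that we quote. Section \ref{snil} treats nilpotent subgroups. Our results are stated in Section \ref{sres}. The coherent choice is made in Section \ref{scoh}, and the proofs are completed in Section \ref{sproof}. Section \ref{sopen} lists what is left open.

\subsection{Notation.}
For a number field $K$, let $C_K$ be its id\`ele class group, $W_K$ its Weil group and $X(K)$ the group of unitary characters of $C_K$. Let $\cA(K)$ be the set of unitary cuspidal automorphic representations of all the groups $\GL_n(\A_K)$, $n\ge1$. Let $R(K)$ be the free abelian group on $\cA(K)$, and $R^+(K)$ the set of its elements with non-negative coefficients.

The extension $E/F$ is fixed throughout. For a subgroup $H$ of $G$ we put $F_H=E^H$. The letters $N$, $N'$, $N_i$ always denote nilpotent subgroups. Characters of $H$ are viewed as elements of $X(F_H)$. We write $W_H=W_{E/F_H}$ for the relative Weil group. It is an extension of $H$ by $C_E$, and its abelianization is $C_{F_H}$ \cite{Tt}.

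\section{Families of local parameters}\label{sfam}

\subsection{Definitions.}
For a local field $k$, put $L_k=W_k$ if $k$ is archimedean and $L_k=W_k\times\mathrm{SU}(2)$ otherwise. A \emph{parameter} is a continuous semisimple finite-dimensional complex representation of $L_k$. A \emph{virtual parameter} is a formal difference of parameters.

A \emph{family} over a number field $K$ is a collection $x=(x_w)$ of virtual parameters, one for each place of $K$, all of the same dimension and almost all unramified. Families form a ring, with a duality $x\mapsto x^\vee$. An isomorphism of fields $g$ transports $x$ to a family $gx$. For a finite extension $K'/K$ we put
\[
(\Res x)_{w'}=x_w|_{L_{K'_{w'}}},\qquad
(\Ind x')_w=\sum_{w'|w}\Ind_{L_{K'_{w'}}}^{L_{K_w}}x'_{w'} .
\]
Unitary representations of $W_K$ define families, compatibly with these operations. Irreducible admissible representations of $\GL_n(\A_K)$ also define families, by the local Langlands correspondence.

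For $H'\subset H\subset G$ we write $\Res^H_{H'}$ (or $\Res_{H'}$) and $\Ind^H_{H'}$ for the operations attached to $F_{H'}/F_H$. Thus $\Res_1$ is restriction to $E$. The projection formula and Mackey's formula hold, because they hold locally:
\begin{gather}
\Ind(x'\otimes\Res x)=(\Ind x')\otimes x,\label{proj}\\
\Res^H_{H_1}\Ind^H_{H_2}x=\sum_{g\in H_1\backslash H/H_2}
\Ind^{H_1}_{H_1\cap gH_2g^{-1}}\Res_{H_1\cap gH_2g^{-1}}(gx).\label{mackey}
\end{gather}

Let $\Lambda(s,x)$ and $\varepsilon(s,x)$ be the products over all places of the local $L$- and $\varepsilon$-factors. We use the standard additive character of $\A_{\mathbb Q}/\mathbb Q$ composed with the trace. Let $L^S(s,x)$ be the product of the $L$-factors outside a finite set $S$. These functions are invariant under induction \cite{Tt}, with $S$ replaced by the set of places above it.

\subsection{Gluing.}
Let $H\subset G$. By Brauer's theorem there are nilpotent subgroups $N_i\subset H$, characters $\lambda_i:N_i\to\mathbb C^\times$ and integers $m_i$ such that
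\begin{equation}\label{brauer}
1_H=\sum_i m_i\Ind_{N_i}^H\lambda_i .
\end{equation}
Suppose given a family $x_N$ over $F_N$ for each nilpotent $N\subset H$. We call the system $(x_N)$ \emph{coherent} if $\Res_{N'}x_N=x_{N'}$ for $N'\subset N$, and $gx_N=x_{gNg^{-1}}$ for $g\in H$.

\begin{lemma}\label{glue}
For a coherent system $(x_N)$ there is a unique family $x$ over $F_H$ such that $\Res_Nx=x_N$ for all $N$. It is
\begin{equation}\label{formula}
x=\sum_i m_i\Ind_{N_i}^H(x_{N_i}\otimes\lambda_i).
\end{equation}
\end{lemma}

\begin{proof}
If $x$ exists, multiply (\ref{brauer}) by $x$ and apply (\ref{proj}). This gives (\ref{formula}). Conversely, define $x$ by (\ref{formula}). By (\ref{mackey}), coherence and (\ref{proj}),
\[
\Res_Nx=\sum_i m_i\sum_{g\in N\backslash H/N_i}
x_N\otimes\Ind^N_{N\cap gN_ig^{-1}}\Res(g\lambda_i)
=x_N\otimes\Res_N1_H=x_N.\qedhere
\]
\end{proof}

\subsection{Automorphic families (reminders).}
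We use the following four results.

\medskip\noindent
\textbf{(R1) Rankin--Selberg theory} \cite{JS,Sh,MW,GS}.
Let $\pi,\pi'\in\cA(K)$ and $x=\pi\otimes\pi'^\vee$. The function $\Lambda(s,x)$ is meromorphic, has no zero in $\Re s\ge1$, and satisfies
\[
\Lambda(s,x)=\varepsilon(s,x)\Lambda(1-s,x^\vee).
\]
It is entire, of finite order and bounded in vertical strips, unless $\pi'=\pi\otimes|\cdot|^{it}$ for some real $t$. For $S$ large, $L^S(s,x)$ converges absolutely in $\Re s>1$. Its order at $s=1$ is $-1$ if $\pi=\pi'$ and $0$ otherwise.

Hence an element of $R(K)$ is determined by almost all its local components, and we regard $R(K)$ as a group of families. The local components $\pi_w$ are unitary and generic. So $L(s,\pi_w)$ has no pole in $\Re s\ge\frac12$, and the dual of the parameter of $\pi_w$ is its complex conjugate.

\medskip\noindent
\textbf{(R2) Cyclic liftings.}
If $K'/K$ is cyclic of prime degree, then $\Res R^+(K)\subset R^+(K')$ and $\Ind R^+(K')\subset R^+(K)$. These are the strong liftings of \cite[ch.~3]{AC} and \cite{H2}. For their compatibility with the local Langlands correspondence see \cite[VII.2.6]{HT} and \cite{H1}.

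\medskip\noindent
\textbf{(R3) Solvable descent} \cite[Theorem 3]{CR}.
Let $K'/K$ be Galois with solvable group $\Gamma$, and let $\Pi\in\cA(K')$.
\begin{enumerate}
\item[(a)] If $\Pi$ is $\Gamma$-invariant, there are a $\Gamma$-invariant $\psi\in X(K')$ and a $\pi\in\cA(K)$ such that $\Res\pi=\Pi\otimes\psi$. The character $\psi$ is unique modulo $\Res X(K)$.
\item[(b)] The set of $\pi\in\cA(K)$ with $\Res\pi=\Pi$ is empty, or it is a torsor under twisting by the characters of $\Gamma$.
\end{enumerate}
In (a) we may indeed take $\psi$ unitary, since the powers of the id\`ele norm descend to $K$.

\medskip\noindent
\textbf{(R4) The converse theorem} \cite{CPS}.
Let $\pi$ be an irreducible admissible representation of $\GL_n(\A_F)$, $n\ge2$. Suppose that its central character is trivial on $F^\times$ and that its Euler product converges in a half-plane. Let $S_0$ be a finite set of finite places. Suppose that, for every cuspidal $\tau$ of degree at most $\max(1,n-2)$ and unramified at $S_0$, the functions $\Lambda(s,\pi\otimes\tau)$ and $\Lambda(s,\pi^\vee\otimes\tau^\vee)$ are entire, bounded in vertical strips and related by the functional equation. Then $\pi$ agrees outside $S_0$ with an automorphic representation.

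\section{Nilpotent subgroups}\label{snil}

\subsection{Restriction, induction and twisting.}
\begin{lemma}\label{nil}
Let $N'\subset N$ be nilpotent.
\begin{enumerate}
\item[(i)] The maps $\Res^N_{N'}$ and $\Ind^N_{N'}$ preserve $R^+$.
\item[(ii)] Let $\rho$ be a finite-dimensional unitary representation of $W_N$ on which $C_E$ acts by scalars. Then $R^+(F_N)\otimes\rho\subset R^+(F_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N'$ is subnormal in $N$, the extension $F_{N'}/F_N$ is a tower of cyclic extensions of prime degree. So (i) follows from (R2).

For (ii) we may assume that $\rho$ is irreducible. The elements of determinant $1$ in $\mathrm U(1)\rho(W_N)$ form a finite nilpotent group which acts irreducibly. The space of $\rho$ is therefore a direct sum of lines which are permuted transitively. The stabilizer of one line in $W_N$ contains $C_E$, so it equals $W_{N''}$ for some $N''\subset N$. Thus $\rho=\Ind_{N''}^N\lambda$ with $\lambda\in X(F_{N''})$. We conclude by (\ref{proj}) and (i).
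\end{proof}

\subsection{The group $\cB(H)$ and its pairing.}
\begin{definition}
For $H\subset G$, let $\cB(H)$ be the group of families $x$ over $F_H$ such that $\Res_Nx\in R(F_N)$ for every nilpotent $N\subset H$.
\end{definition}

By Lemma \ref{nil} we have $\cB(N)=R(F_N)$. The groups $\cB(H)$ are preserved by restriction, by conjugation, and by twisting by Hecke characters or by representations of $H$. They are preserved by induction, by (\ref{mackey}). Formula (\ref{formula}) then shows that
\begin{equation}\label{gen}
\cB(H)=\sum_{N\subset H}\Ind_N^HR(F_N).
\end{equation}

For $x,y\in\cB(H)$, formula (\ref{formula}) applied to $x\otimes y^\vee$ gives
\[
L^S(s,x\otimes y^\vee)=\prod_iL^S\bigl(s,\Res_{N_i}x\otimes\lambda_i\otimes\Res_{N_i}y^\vee\bigr)^{m_i}.
\]
By (R1), for $S$ large this function is meromorphic and has neither zero nor pole in $\Re s>1$. We define
\begin{equation}\label{pair}
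\langle x,y\rangle=-\ord_{s=1}L^S(s,x\otimes y^\vee)
=\sum_im_i\langle\Res_{N_i}x\otimes\lambda_i,\Res_{N_i}y\rangle .
\end{equation}
This integer is unchanged if $S$ is enlarged. For nilpotent $N$, the set $\cA(F_N)$ is an orthonormal basis of $\cB(N)$. By (\ref{proj}), induction and restriction are adjoint, in either variable.

\section{Statement of the results}\label{sres}

\subsection{Descent.}
\begin{theorem}\label{descent}
Let $\Pi\in\cA(E)$ be $G$-invariant, of degree $n$.
\begin{enumerate}
\item[(i)] There are a $G$-invariant character $\psi\in X(E)$ and a family $\varphi$ over $F$ such that
\[
\Res_1\varphi=\Pi\otimes\psi,\qquad
\Res_N\varphi\in\cA(F_N)\ \text{ for every nilpotent }N\subset G.
\]
\item[(ii)] Any other such pair is $(\psi\cdot\Res_1\chi,\ \varphi\otimes\chi)$ for a unique $\chi\in X(F)$. If $H^2(G,\mathbb C^\times)=0$, one can take $\psi=1$.
\item[(iii)] The determinant of $\varphi$ belongs to $X(F)$. Let $v$ be a place with nilpotent decomposition group, for instance an archimedean place or a place unramified in $E$. Then $\varphi_v$ is the parameter of an irreducible generic unitary representation of $\GL_n(F_v)$.
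\end{enumerate}
\end{theorem}

We call $(\psi,\varphi)$ a \emph{descent} of $\Pi$. For a given $\psi$, the family $\varphi$ is unique up to a character of $G$.

\begin{theorem}\label{analytic}
Let $(\psi,\varphi)$ be a descent of $\Pi$, with $n\ge2$.
\begin{enumerate}
\item[(i)] For every representation $\rho$ of $G$, the function $\Lambda(s,\varphi\otimes\rho)$ is a quotient of entire functions of finite order. It has neither zero nor pole outside $0<\Re s<1$, and
\[
\Lambda(s,\varphi\otimes\rho)=\varepsilon(s,\varphi\otimes\rho)\,\Lambda(1-s,\varphi^\vee\otimes\rho^\vee).
\]
\item[(ii)] We have $\Lambda(s,\Pi\otimes\psi)=\prod_{\rho\in\Irr G}\Lambda(s,\varphi\otimes\rho)^{\dim\rho}$. For every $s_0\in\mathbb C$,
\[
\sum_{\rho\in\Irr G}\bigl(\ord_{s_0}\Lambda(s,\varphi\otimes\rho)\bigr)^2
\le\bigl(\ord_{s_0}\Lambda(s,\Pi\otimes\psi)\bigr)^2 .
\]
In particular $\Lambda(s,\Pi\otimes\psi)/\Lambda(s,\varphi)$ is entire, and every pole of $\Lambda(s,\varphi\otimes\rho)$ is a multiple zero of $\Lambda(s,\Pi\otimes\psi)$.
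\end{enumerate}
\end{theorem}

By Theorem \ref{descent}(ii), this applies to all twists of $\varphi$ by $X(F)$.

\begin{example}
Let $G=A_5$, with Sylow subgroups $P_2,P_3,P_5$. Let $\lambda_p$ be a non-trivial character of $P_p$. The character table gives
\[
1_G=\Ind_{P_5}^G(1+\lambda_5+\lambda_5^2)-\Ind_{P_3}^G\lambda_3-\Ind_{P_2}^G\lambda_2 .
\]
The families $\pi_p=\Res_{P_p}\varphi$ are cuspidal representations, and
\[
\Lambda(s,\varphi)=
\frac{\Lambda(s,\pi_5)\,\Lambda(s,\pi_5\otimes\lambda_5)\,\Lambda(s,\pi_5\otimes\lambda_5^2)}
{\Lambda(s,\pi_3\otimes\lambda_3)\,\Lambda(s,\pi_2\otimes\lambda_2)} .
\]
This quotient involves three fields, of degrees $12$, $20$ and $15$ over $F$. By Theorem \ref{descent}, its Euler factor at almost every place is the inverse of a polynomial of degree $n$.
\end{example}

\subsection{Induction.}
Let $\Pi\in\cA(E)$ be arbitrary, and let $H$ be its stabilizer in $G$. Choose a descent $(\psi,\varphi)$ of $\Pi$ for the extension $E/F_H$. Let $\Irr(H,\psi^{-1})$ be the set of irreducible unitary representations of $W_H$ on which $C_E$ acts by $\psi^{-1}$. These are the irreducible projective representations of $H$ with a given multiplier. For $\rho\in\Irr(H,\psi^{-1})$ put
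\[
\Phi(\Pi,\rho)=\Ind_H^G(\varphi\otimes\rho).
\]
By Theorem \ref{descent}(ii), the set of these families depends only on the $G$-orbit of $\Pi$. Let $\cC(G)$ be the union of these sets over all the orbits.

\begin{theorem}\label{induction}
\begin{enumerate}
\item[(i)] Let $\Pi$ run through representatives of $G\backslash\cA(E)$, and $\rho$ through $\Irr(H,\psi^{-1})$. The families $\Phi(\Pi,\rho)$ form an orthonormal $\mathbb Z$-basis of $\cB(G)$. Thus
\[
\cC(G)=\{x\in\cB(G):\langle x,x\rangle=1,\ \dim x>0\}.
\]
\item[(ii)] For $x\in\cC(G)$ and $N$ nilpotent, $\Res_Nx$ belongs to $R^+(F_N)$. If $G$ is nilpotent, then $\cC(G)=\cA(F)$.
\item[(iii)] We have
\[
\Res_1\Phi(\Pi,\rho)=\dim\rho\sum_{g\in G/H}g\Pi,\qquad
\Ind_1^G\Pi=\sum_\rho\dim\rho\cdot\Phi(\Pi,\rho).
\]
In particular $\Ind_1^G\Pi$ lies in $\cC(G)$ if and only if $H=1$. The families $\Ind_1^G\Pi$ and $\Ind_1^G\Pi'$ are equal if $\Pi$ and $\Pi'$ are conjugate, and orthogonal otherwise.
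\end{enumerate}
\end{theorem}

By \cite{MW}, a discrete automorphic representation is of the form $u(\Pi,k)$ for a unique unitary cuspidal $\Pi$ and a unique $k\ge1$. Its family is $\Pi\otimes[k]$, where $[k]=\sum_{j=1}^k|\cdot|^{(k+1)/2-j}$.

\begin{corollary}\label{residual}
The representation $u(\Pi,k)$ has the same stabilizer as $\Pi$, and
\[
\Ind_1^Gu(\Pi,k)=\sum_\rho\dim\rho\cdot\Phi(\Pi,\rho)\otimes[k].
\]
Over each $F_N$, every term on the right becomes a sum of discrete automorphic representations. If $u(\Pi,k)$ is $G$-invariant, then $\varphi\otimes[k]$ restricts to $u(\Pi,k)\otimes\psi$ over $E$, and to a discrete automorphic representation over each $F_N$.
\end{corollary}

For cyclic $G$ the representations $\rho$ are $|H|$ characters. One then finds, at the level of parameters, the formula of \cite{FL}.

\subsection{Automorphy.}
Call a family over $F$ \emph{weakly automorphic}, resp.\ \emph{weakly cuspidal}, if it agrees at almost all places with an automorphic representation, resp.\ with an element of $\cA(F)$.

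\begin{theorem}\label{automorphy}
\begin{enumerate}
\item[(i)] All members of $\cC(G)$ are weakly cuspidal if and only if $\Ind_N^G\pi$ is weakly automorphic for every nilpotent $N$ and every $\pi\in\cA(F_N)$.
\item[(ii)] Suppose that base change exists from $F$ to each $F_N$, that is, $\Res_N\cA(F)\subset R^+(F_N)$. Then $\cC(G)=\cA(F)$. In particular, every $G$-invariant $\Pi\in\cA(E)$ is then, after an invariant twist, the base change of a cuspidal representation over $F$, unique up to a character of $G$.
\item[(iii)] Let $(\psi,\varphi)$ be a descent of a $G$-invariant $\Pi$ of degree $2$ or $3$. Then $\varphi$ is weakly cuspidal if and only if there is a finite set $S$, containing the archimedean places and the places ramified in $E$, such that no $L^S(s,\varphi\otimes\chi)$, $\chi\in X(F)$, has a pole in $\Re s\ge\frac12$.
\end{enumerate}
\end{theorem}

\section{A coherent choice of descents}\label{scoh}

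In this section $\Pi\in\cA(E)$ is $G$-invariant. We assume $G\ne1$, as we may.

\subsection{The torsors $T(N)$.}
For $N$ nilpotent, let $T(N)$ be the set of pairs $(\psi,\pi)$, where $\psi\in X(E)$ is $N$-invariant, $\pi\in\cA(F_N)$, and $\Res_1\pi=\Pi\otimes\psi$. The group $X(F_N)$ acts on $T(N)$ by
\[
\chi\cdot(\psi,\pi)=(\psi\cdot\Res_1\chi,\ \pi\otimes\chi).
\]

\begin{lemma}\label{torsor}
The set $T(N)$ is a torsor under $X(F_N)$.
\end{lemma}

\begin{proof}
It is non-empty by (R3)(a). By the uniqueness in (R3)(a), any point can be moved so as to have the same first component as a given point. By class field theory, the $\chi$ which fix the first component are the characters of $N$. By (R3)(b), these act simply transitively on the possible second components.
\end{proof}

Let $N'\subset N$ and $(\psi,\pi)\in T(N)$. Then $\Res_{N'}\pi$ lies in $R^+(F_{N'})$ by Lemma \ref{nil}. It is cuspidal, because its restriction to $E$ is cuspidal. We obtain maps
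\begin{align*}
T(N)&\to T(N'), & (\psi,\pi)&\mapsto(\psi,\Res_{N'}\pi),\\
T(N)&\to T(gNg^{-1}), & (\psi,\pi)&\mapsto(g\psi,g\pi)\qquad(g\in G).
\end{align*}
They are compatible with each other and with the corresponding maps on Hecke characters. An element $g\in N$ acts trivially on $T(N)$.

\subsection{Passage to $G$-sets.}
Let $Z$ be a finite $G$-set, with stabilizers $G_z$. Let $X(Z)$ be the group of collections $(\chi_z)_{z\in Z}$ with $\chi_z\in X(F_{G_z})$ and $\chi_{gz}=g\chi_z$. This is the group of unitary id\`ele class characters of the \'etale $F$-algebra $F_Z=\mathrm{Map}_G(Z,E)$.

A $G$-map $f:Z'\to Z$ makes $F_{Z'}$ an $F_Z$-algebra. Composition with the norm defines $f^*:X(Z)\to X(Z')$. Composition with the map $F_Z\to F_{Z'}$ defines $f_*:X(Z')\to X(Z)$.

Let $Y$ be another finite $G$-set, and let $a:Z\times Y\to Z$ and $a':Z'\times Y\to Z'$ be the projections. We have $F_{Z\times Y}=F_Z\otimes_FF_Y$, and norms commute with extension of scalars. Therefore
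\begin{equation}\label{transfer}
a_*a^*\chi=\chi^{|Y|},\qquad f^*a_*=a'_*(f\times1)^* .
\end{equation}

Call $Z$ \emph{nilpotent} if all its stabilizers are nilpotent. For such a $Z$, let $T(Z)$ be the set of collections $(t_z)$ with $t_z\in T(G_z)$ and $t_{gz}=gt_z$. It is a product of sets $T(N)$, one for each orbit, so it is a torsor under $X(Z)$. For $t,t'\in T(Z)$ we write $t'/t$ for the element of $X(Z)$ carrying $t$ to $t'$. A $G$-map $f:Z'\to Z$ induces $f^*:T(Z)\to T(Z')$, functorially in $f$, and $f^*(\chi t)=f^*\chi\cdot f^*t$.

\subsection{Averaging.}
\begin{proposition}\label{section}
\begin{enumerate}
\item[(i)] There are elements $s_Z\in T(Z)$, one for each nilpotent $Z$, such that $f^*s_Z=s_{Z'}$ for every $G$-map $f:Z'\to Z$.
\item[(ii)] Let $\chi_Z\in X(Z)$, for $Z$ nilpotent, satisfy the same compatibility. Then there is a unique $\chi\in X(F)$ whose pull-back to each $Z$ is $\chi_Z$.
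\end{enumerate}
\end{proposition}

\begin{proof}
For each prime $p$ dividing $|G|$, choose a Sylow $p$-subgroup $P_p$ and put $Y_p=G/P_p$. No prime divides all the numbers $|Y_p|$. So there are integers $n_p$ with $\sum_pn_p|Y_p|=1$. For a nilpotent $Z$, let $a_p$ and $b_p$ be the projections of $Z\times Y_p$ onto $Z$ and $Y_p$.

(i) Choose $t_p\in T(Y_p)$ once and for all. For $t\in T(Z)$ put
\[
\delta_p(t)=a_{p*}\bigl(b_p^*t_p/a_p^*t\bigr)\in X(Z),\qquad
s(t)=\Bigl(\prod_p\delta_p(t)^{n_p}\Bigr)\cdot t .
\]
By the first formula of (\ref{transfer}), $\delta_p(\chi t)=\chi^{-|Y_p|}\delta_p(t)$ for $\chi\in X(Z)$. Hence $s(\chi t)=s(t)$. So $s(t)$ is an element $s_Z$ which does not depend on $t$.

Let $f:Z'\to Z$ be a $G$-map. The pull-back of $b_p^*t_p/a_p^*t$ by $f\times1$ is the same expression formed on $Z'\times Y_p$ with $f^*t$. The second formula of (\ref{transfer}) thus gives $f^*\delta_p(t)=\delta_p(f^*t)$. Hence $f^*s_Z=s(f^*t)=s_{Z'}$.

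(ii) Let $q_p$ be the map from $Y_p$ to a point. Every $\chi\in X(F)$ equals $\prod_p(q_{p*}q_p^*\chi)^{n_p}$. So the only possible solution is $\chi=\prod_p(q_{p*}\chi_{Y_p})^{n_p}$. By (\ref{transfer}) its pull-back to $Z$ is
\[
\prod_p(a_{p*}b_p^*\chi_{Y_p})^{n_p}=\prod_p(a_{p*}a_p^*\chi_Z)^{n_p}=\chi_Z.\qedhere
\]
\end{proof}

\section{Proof of the results of Section \ref{sres}}\label{sproof}

\subsection{Theorem \ref{descent}.}
Let $(\psi_N,\pi_N)\in T(N)$ be the value of $s_{G/N}$ at the trivial coset. The maps $G/N'\to G/N$ and $G/gNg^{-1}\to G/N$ show that these pairs are compatible with restriction and with conjugation. Hence all the $\psi_N$ are equal to one $G$-invariant character $\psi$, and the system $(\pi_N)$ is coherent. Lemma \ref{glue} gives $\varphi$. This proves (i).

Let $(\psi',\varphi')$ be another descent. By Lemma \ref{torsor}, $(\psi',\Res_N\varphi')=\chi_N\cdot(\psi,\pi_N)$ for a unique $\chi_N\in X(F_N)$. By uniqueness, the $\chi_N$ are compatible with restriction and conjugation. By Proposition \ref{section}(ii) they come from a unique $\chi\in X(F)$. Then $\varphi'=\varphi\otimes\chi$ by Lemma \ref{glue}.

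If $H^2(G,\mathbb C^\times)=0$, the push-out of the extension $W_G$ along $\psi$ splits. Then $\psi$ extends to a character of $W_G$, necessarily unitary. So $\psi\in\Res_1X(F)$, and a twist removes it. This proves (ii).

The central characters of the $\pi_N$ form a coherent system. By Proposition \ref{section}(ii) they come from some $\omega\in X(F)$, and $\det\varphi=\omega$ by Lemma \ref{glue}. Finally, suppose that a decomposition group $D$ at $v$ is nilpotent. The field $F_D$ has a place $w$ with completion $F_v$, and $\varphi_v=(\pi_D)_w$. This proves (iii).\qed

\subsection{Theorem \ref{analytic}.}
By Brauer's theorem, write $\rho=\sum_jc_j\Ind_{N_j}^G\mu_j$, where the $\mu_j$ are characters of nilpotent subgroups. Then
\[
\Lambda(s,\varphi\otimes\rho)=\prod_j\Lambda(s,\pi_{N_j}\otimes\mu_j)^{c_j},
\]
and likewise for the dual family and for the $\varepsilon$-factors. Each $\pi_{N_j}\otimes\mu_j$ is cuspidal of degree $n\ge2$. So (i) follows from (R1).

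The factorization in (ii) is (\ref{proj}) for the regular representation of $G$. For the inequality we use Heilbronn's character, as in \cite{FM}. Put
\[
n_\rho=\ord_{s_0}\Lambda(s,\varphi\otimes\rho),\qquad
\theta=\sum_{\rho\in\Irr G}n_\rho\operatorname{tr}\rho .
\]
Let $\mu$ be a character of a cyclic subgroup $C$. By Frobenius reciprocity, its multiplicity in $\theta|_C$ is $\ord_{s_0}\Lambda(s,\pi_C\otimes\mu)\ge0$. Hence $|\theta(g)|\le\theta(1)$ for all $g\in G$, and
\[
\sum_\rho n_\rho^2=\frac1{|G|}\sum_g|\theta(g)|^2\le\theta(1)^2 .
\]
Moreover $\theta(1)=\sum n_\rho\dim\rho=\ord_{s_0}\Lambda(s,\Pi\otimes\psi)$. If $\theta(1)\le1$, at most one $n_\rho$ is non-zero, and it is then positive. The last assertions follow.\qed

\subsection{Theorem \ref{induction} and Corollary \ref{residual}.}
Let $\Pi,H,\psi,\varphi,\rho$ be as in the statement. For nilpotent $N\subset H$, Lemma \ref{nil}(ii) shows that $\Res_N(\varphi\otimes\rho)$ lies in $R^+(F_N)$. Its restriction to $E$ is $\dim\rho\cdot\Pi$. So each of its cuspidal constituents restricts over $E$ to a positive multiple of $\Pi$.

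By (\ref{mackey}) and Lemma \ref{nil}(i), $\Res_N\Phi(\Pi,\rho)$ lies in $R^+(F_N)$ for every nilpotent $N\subset G$. In particular $\cC(G)\subset\cB(G)$. The first formula of (iii) is also a case of (\ref{mackey}). The second follows from
\[
\Ind_1^H\Pi=\varphi\otimes\Ind_{C_E}^{W_H}\psi^{-1}
=\sum_\rho\dim\rho\cdot\varphi\otimes\rho .
\]

\emph{Orthonormality.}
Let $\mu$ be a character of a nilpotent $N\subset H$. Then
\[
\langle\varphi\otimes\Ind_N^H\mu,\varphi\rangle
=\langle\Res_N\varphi\otimes\mu,\Res_N\varphi\rangle .
\]
By (R3)(b) this is $1$ if $\mu=1$ and $0$ otherwise. By Brauer's theorem, it follows that for every representation $\theta$ of $H$ the number $\langle\varphi\otimes\theta,\varphi\rangle$ is the multiplicity of $1_H$ in $\theta$. For $\rho,\rho'\in\Irr(H,\psi^{-1})$, the representation $\rho\otimes\rho'^\vee$ factors through $H$. Therefore
\begin{equation}\label{ortho}
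\langle\varphi\otimes\rho,\varphi\otimes\rho'\rangle=\delta_{\rho,\rho'} .
\end{equation}

Let $\Pi',H',\varphi',\rho'$ be a second set of data. By adjunction and (\ref{mackey}),
\[
\langle\Phi(\Pi,\rho),\Phi(\Pi',\rho')\rangle
=\sum_{g\in H\backslash G/H'}
\bigl\langle\Res(\varphi\otimes\rho),\Res g(\varphi'\otimes\rho')\bigr\rangle,
\]
where the restrictions are to $H\cap gH'g^{-1}$. Compute the term of index $g$ by (\ref{pair}). The cuspidal representations that occur on the left restrict over $E$ to multiples of $\Pi$. Those on the right restrict to multiples of $g\Pi'$. So the term vanishes unless $g\Pi'=\Pi$. If $\Pi$ and $\Pi'$ are not conjugate, the sum is zero. If $\Pi=\Pi'$ and $\varphi=\varphi'$, only the trivial double coset remains, and (\ref{ortho}) applies.

\emph{Generation.}
By (\ref{gen}) it suffices to treat $\Ind_N^G\pi$ for $\pi\in\cA(F_N)$. Choose a constituent $\Pi$ of $\Res_1\pi$, with stabilizer $H$ and descent $(\psi,\varphi)$. Put $N'=N\cap H$. Then $(\psi,\Res_{N'}\varphi)$ is a descent of $\Pi$ for $E/F_{N'}$.

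Apply what has been proved so far to the extension $E/F_N$. It shows that $\Ind_1^N\Pi$ is a sum of families
\[
\Ind_{N'}^N(\Res_{N'}\varphi\otimes\rho),\qquad\rho\in\Irr(N',\psi^{-1}).
\]
Each of them lies in $R^+(F_N)$ and has norm $1$, so it is cuspidal. By adjunction $\pi$ occurs in $\Ind_1^N\Pi$, so $\pi$ is one of them. Then
\[
\Ind_N^G\pi=\Ind_H^G\bigl(\varphi\otimes\Ind_{N'}^H\rho\bigr).
\]
Since $\psi$ is $H$-invariant, $C_E$ acts on $\Ind_{N'}^H\rho$ by $\psi^{-1}$. Hence $\Ind_N^G\pi$ is a sum of elements of $\cC(G)$.

This proves (i). If $G$ is nilpotent, then $\cB(G)=R(F)$, and the description of $\cC(G)$ in (i) gives $\cC(G)=\cA(F)$. The remaining assertions are now clear.

Corollary \ref{residual} follows on multiplying by $[k]$. Indeed $[k]$ is compatible with restriction, so multiplication by $[k]$ commutes with induction by (\ref{proj}).\qed

\subsection{Theorem \ref{automorphy}.}
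\begin{lemma}\label{weak}
Suppose that $x\in\cC(G)$ agrees at almost all places with an integral combination of automorphic representations. Then $x$ is weakly cuspidal.
\end{lemma}

\begin{proof}
By \cite{La}, $x$ agrees almost everywhere with a finite sum $\sum_jc_j\,\sigma_j\otimes|\cdot|^{t_j}$. Here the pairs $(\sigma_j,t_j)\in\cA(F)\times\mathbb R$ are distinct and the integers $c_j$ are non-zero. By (\ref{gen}) and (R1), $x^\vee$ is the complex conjugate of $x$. So for $S$ large
\[
L^S(s,x\otimes x^\vee)=\prod_{j,k}L^S(s+t_j+t_k,\sigma_j\otimes\sigma_k^\vee)^{c_jc_k}.
\]
Let $t=\max t_j$. At $s=1+2t$ the right side has a pole of order $\sum_{t_j=t}c_j^2$. The left side is holomorphic in $\Re s>1$, so $t\le0$. The same argument for $x^\vee$ shows that all the $t_j$ vanish. Then $\sum c_j^2=\langle x,x\rangle=1$. As $\dim x>0$, the only coefficient is $+1$.
\end{proof}

\emph{Proof of (i).} Suppose that all the $\Ind_N^G\pi$ are weakly automorphic. Then every $x\in\cC(G)$ is weakly cuspidal, by (\ref{gen}) and Lemma \ref{weak}. Conversely, we have seen that $\Ind_N^G\pi$ is a sum of elements of $\cC(G)$.

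\medskip
\emph{Proof of (ii).} We first deduce induction from base change, by the classical use of the converse theorem. Let $\pi\in\cA(F_N)$, with $N\ne G$. The family $\Ind_N^G\pi$ consists of true parameters, and its determinant is a Hecke character.

Choose a finite place $v_0$ which splits completely in $E$ and above which $\pi$ is unramified. Choose $\eta\in X(F)$ ramified at $v_0$. For $\tau\in\cA(F)$ unramified at $v_0$,
\[
\Lambda(s,\Ind_N^G\pi\otimes\eta\otimes\tau)=\Lambda(s,\pi\otimes\Res_N\eta\otimes\Res_N\tau).
\]
By hypothesis, the right side is a product of Rankin--Selberg $L$-functions. Above $v_0$, the constituents of $\Res_N\tau$ are unramified and $\pi\otimes\Res_N\eta$ is ramified. So each factor is entire and bounded in vertical strips, by (R1), and the same holds for the duals. By (R4), $\Ind_N^G\pi$ is weakly automorphic.

The hypothesis gives $\cA(F)\subset\cB(G)$, hence $\cA(F)\subset\cC(G)$ by Theorem \ref{induction}(i). By (i), any $x\in\cC(G)$ agrees almost everywhere with some $\sigma\in\cA(F)$. Then $\langle x,\sigma\rangle=1$, so $x=\sigma$. Thus $\cC(G)=\cA(F)$. The last assertion follows from Theorem \ref{induction}(iii), applied to $\Pi\otimes\psi$ and its descent $(1,\varphi)$.

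\medskip
\emph{Proof of (iii).} The condition is necessary by (R1). Assume that it holds, and let $S_0$ be the set of finite places in $S$. For $v\in S_0$ choose a true parameter $\varphi'_v$ with the same dimension and determinant as $\varphi_v$. Put $\varphi'_v=\varphi_v$ at the other places. By Theorem \ref{descent}(iii), $\varphi'$ is the family of an irreducible admissible representation whose central character lies in $X(F)$.

Choose $\eta\in X(F)$ sufficiently ramified at the places of $S_0$, and let $\chi\in X(F)$ be unramified at $S_0$. At these places the $L$-factors of $\varphi\otimes\eta\chi$, of $\varphi'\otimes\eta\chi$ and of their duals are equal to $1$. The $\varepsilon$-factors agree by \cite[Lemme 4.16]{De}, because $\varphi_v-\varphi'_v$ has dimension $0$ and trivial determinant. So $\varphi'\otimes\eta\chi$ and $\varphi\otimes\eta\chi$ have the same functions $\Lambda$ and $\varepsilon$.

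The function $\Lambda(s,\varphi\otimes\eta\chi)$ is the product of $L^S(s,\varphi\otimes\eta\chi)$ and of archimedean factors of generic unitary representations. So it is holomorphic in $\Re s\ge\frac12$. By complex conjugation, so is the dual function. By Theorem \ref{analytic}(i), both are entire of finite order. They are bounded on $\Re s=c$ for $c$ large, hence on $\Re s=1-c$. By the Phragm\'en--Lindel\"of principle they are bounded in vertical strips.

By (R4), $\varphi'\otimes\eta$ is weakly automorphic, and therefore so is $\varphi$. Since $\varphi\in\cC(G)$, Lemma \ref{weak} concludes.\qed

\section{What is left open}\label{sopen}

\subsection{The ramified places.}
At the finitely many places with non-nilpotent decomposition group, we only obtain a virtual parameter. Gluing alone cannot give more. Indeed, if $\rho_2$ is the two-dimensional irreducible representation of $S_3$, then $\rho_2+\mathrm{sgn}-1$ restricts to a true representation of every nilpotent subgroup.

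There are no such places if, for example, all inertia groups have order at most $2$. In that case $\varphi$ is the family of an irreducible unitary representation of $\GL_n(\A_F)$.

\subsection{Automorphy over $F$.}
For $G$ solvable but not nilpotent, \cite{CR} provides a descent that is automorphic over $F$. We do not prove that it is a twist of $\varphi$. That would amount to constructing its base change to the non-normal extensions $F_N/F$. For general $G$, the remaining obstacle in degrees $2$ and $3$ is the one in Theorem \ref{automorphy}(iii). It is the analogue, for the cusp form $\Pi$, of the holomorphy of Artin $L$-functions.

\end{document}
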